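\documentclass[a4paper,11pt,leqno]{amsart}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\USC}{USC}
\DeclareMathOperator{\LSC}{LSC}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title[Strong Comparison for Free Boundary Problems]
{Strong Comparison and Convergence of Games for Free Boundary Problems of
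Anisotropic Forced Mean Curvature Flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a comparison principle for the free boundary problem satisfied by the
arrival time of a front moving by anisotropic forced mean curvature. Sub- and
supersolutions are only semicontinuous, the Dirichlet condition holds in the
viscosity sense, and nothing is assumed about the free boundary. The fixed
boundary is any compact Lipschitz boundary. This removes the a priori
regularity hypotheses from a theorem of Sato. It also shows that the values of
his games converge to a continuous function, and it gives a necessary and
sufficient condition for solvability. As a special case, the comparison question
of Kohn and Serfaty for nonconvex domains has a positive answer in every bounded
Lipschitz domain, and their exit time game converges there.
\end{abstract}

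\maketitle
\tableofcontents

\section{Introduction}
This paper concerns the free boundary problem
\begin{equation}\label{FBP}
  \left\{
  \begin{aligned}
  F(x,DU,D^2U)&=1 &&\text{in } D_t\setminus\overline D_0,\\
  U&=G &&\text{on }\partial D_0,\\
  U&<t &&\text{in } D_t\setminus\overline D_0,\\
  U(x)&\to t &&\text{as } x\to x_0\in\partial D_t.
  \end{aligned}
  \right.\tag{FBP$_t$}
\end{equation}
The data are an open set $D_0\subset\R^n$ with $n\ge2$, a function
$G\in C(\partial D_0)$ and a time $t\in(0,+\infty]$. The unknowns are the open
set $D_t$ and the function $U$. We always write
$\Omega:=\R^n\setminus\overline D_0$.

We have two aims. One is to compare sub- and supersolutions of \eqref{FBP}
without assuming that they or their free boundaries are regular. The other is
to prove that the discrete games attached to \eqref{FBP} in \cite{KS,Sato}
converge.

The operator has the form
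\[
  F(x,p,X)=-\tr\big(a(x,p)X\big)+c(x,p),\qquad a:=\sigma\,{}^t\!\sigma,
\]
where $\sigma(x,p)$ is an $n\times m$ matrix defined for $p\ne0$. Our
hypotheses are as follows.
\begin{itemize}
\item[(H1)] $\sigma(x,\lambda p)=\sigma(x,p)$ and
  $c(x,\lambda p)=\lambda c(x,p)$ for $\lambda>0$.
\item[(H2)] $\sigma$ and $c$ are bounded and Lipschitz continuous on
  $\R^n\times\partial B(0,1)$.
\item[(H3)] The image of $\sigma(x,p)$ is the hyperplane orthogonal to $p$.
\item[(H4)] $\partial D_0$ is nonempty and compact. Near each of its points,
  $D_0$ is the strict subgraph of a Lipschitz function in some orthonormal
  coordinates.
\end{itemize}
No symmetry in $p$ and no sign of $c$ is required. The model case is
\begin{equation}\label{MCF}
  -\tr\left[\left(I-\frac{DU\otimes DU}{|DU|^2}\right)D^2U\right]=1,
\end{equation}
for which the level sets of $U$ move by mean curvature \cite{CGG,ES}. More
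generally, (H1)--(H3) cover fronts with normal $\nu$, mean curvature $\kappa$
and normal velocity $-b(x,\nu)\kappa+c(x,\nu)$, where $b$ and $c$ are bounded
and Lipschitz and $\inf b>0$.

Problems of the form \eqref{FBP} come from first-order pursuit-evasion games
and front propagation; see Soravia \cite{Sor93,Sor94}. For \eqref{MCF}, Kohn
and Serfaty \cite{KS} introduced a deterministic exit time game. In a
nonconvex domain the front waits on part of the boundary, so the Dirichlet
condition holds only in the viscosity sense. Convergence of the game then
depends on a comparison principle for discontinuous sub- and supersolutions
$W$ and $V$. In an appendix to \cite{KS}, Barles and Da Lio proved the weak
form $W_*\le V$, $W\le V^*$ for star-shaped domains, and Kohn and Serfaty asked
about other domains. Liu \cite{Liu} showed that it can fail in a figure-eight
region. Larsson and Ruf \cite{LR} studied an equation that agrees with
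\eqref{MCF} in the plane, up to a constant factor. They proved uniqueness for
sets that are mapped into their interior by affine maps arbitrarily close to
the identity, and they noted that various smooth nonconvex domains are not
covered.

Sato \cite{Sato} extended the game to \eqref{FBP} for coefficients that are
independent of $x$ and even in $p$, with $c\ge0$. His main theorem compares a
sub- or supersolution $(D,W)$ with the half-relaxed limits of the game values.
It requires that $D\setminus\overline D_0$ be bounded, that a uniform cone
condition (that is, a Lipschitz condition) hold along both the fixed and the
free boundary, and that $W$ be bounded below and continuous near both
boundaries. The half-relaxed limits are not known to have these properties, so
that theorem does not show that they agree.

\medskip\noindent
\textbf{Main results.}
Let $U^\eps:\Omega\to(-\infty,+\infty]$ be the value of the game with step size
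$\eps$. It satisfies
\[
  U^\eps(x)=\eps^2+\inf_{\text{Player I}}\ \max_{\text{Player II}}
  U^\eps(x+\Delta^\eps)\quad\text{in }\Omega,
  \qquad U^\eps=G\quad\text{on }\overline D_0 .
\]
The move $\Delta^\eps$ is defined in Section \ref{sec:game}. If $a$ and $c$ are
even in $p$ and $c\ge0$, one may take the game of \cite{Sato}; in general we
use a small modification of it. For $x\in\overline\Omega$ put
\[
  \overline U(x):=\limsup_{\substack{\Omega\ni y\to x\\ \eps\to0}}U^\eps(y),
  \qquad
  \underline U(x):=\liminf_{\substack{\Omega\ni y\to x\\ \eps\to0}}U^\eps(y).
\]

\begin{thm}\label{thm:main}
Assume {\rm(H1)--(H4)} and let $G\in C(\partial D_0)$. Then
$\overline U=\underline U$ in $\Omega$. Thus $e^{-U^\eps}\to e^{-U}$ locally
uniformly in $\Omega$ for a continuous function $U:\Omega\to(-\infty,+\infty]$.
Moreover, the following hold for every $t\in(0,+\infty]$, with
$D_t:=\overline D_0\cup\{U<t\}$.
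\begin{enumerate}[$(1)$]
\item Every viscosity subsolution $(D,W)$ of \eqref{FBP} satisfies
  $D\supset D_t$ and $W\le U$ in $D\setminus\overline D_0$.
\item Every viscosity supersolution $(\widetilde D,V)$ of \eqref{FBP} with $V$
  bounded below satisfies $\widetilde D\subset D_t$ and $V\ge U$ in
  $\widetilde D\setminus\overline D_0$.
\item Problem \eqref{FBP} has a solution that is bounded below if and only if
  $U<M$ near $\partial D_0$ for some finite $M\le t$. This solution is unique
  and equals $(D_t,U)$.
\end{enumerate}
\end{thm}

Solutions are defined in Section \ref{sec:prelim}. By (1) and (2),
$\widetilde D\subset D$ and $W\le V$ in $\widetilde D\setminus\overline D_0$.
If $W$ and $V$ are continuous up to $\partial D_0$, then
$W\le U_*\le U^*\le V$ also on $\partial D_0$, where $U_*$ and $U^*$ are the
lower and upper limits of $U$ from $\Omega$. The boundary inequality is stated
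in \cite[Theorem 1.1(1)]{Sato} with $\underline U$ in place of $U_*$, but in
that form it can fail (Example \ref{ex:boundary}).

The same proof gives a strong comparison principle for the Dirichlet problem
\begin{equation}\label{DP}
  w+F(x,Dw,D^2w)=1\quad\text{in }\Omega,\qquad w=g\quad\text{on }\partial\Omega.
  \tag{DP}
\end{equation}

\begin{thm}\label{thm:DP}
Assume {\rm(H1)--(H4)} and let $g\in C(\partial\Omega)$. If
$w\in\USC(\overline\Omega)$ is a bounded viscosity subsolution and
$v\in\LSC(\overline\Omega)$ is a bounded viscosity supersolution of \eqref{DP},
then $w\le v$ in $\Omega$.
\end{thm}

For \eqref{MCF} these results answer the question of Kohn and Serfaty in all
bounded Lipschitz domains, with the stronger conclusion $W\le V$ (Corollary
\ref{cor:KS}). Examples in Section \ref{sec:appl} show that comparison can fail
if (H4) fails at one point, if $c$ is only H\"older continuous, if (H3) is
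dropped, or if $V$ is unbounded below. We do not know whether continuous graphs
would suffice in (H4).

Here is the idea of the proof. If $W>V$ somewhere, then the sets $\{V\le s\}$
and $\{W\ge s+\delta\}$ meet for some $s$ and some $\delta>0$. Contact on
$\partial\Omega$ does occur and cannot be excluded. To each contact point we
attach the cone of directions in which the two sets overlap infinitesimally,
and we let $d$ be the distance from this cone to a vector field transversal to
$\partial\Omega$. The function $d$ satisfies a parabolic differential
inequality, which has three consequences. First, $d$ needs a definite time to
fall from a fixed level to zero. Second, while $d>0$, contact is confined to
$\partial\Omega$. Third, while contact is confined to $\partial\Omega$, $d$
cannot be small and positive. An induction in time then excludes interior
contact.

Several ingredients are borrowed. The shifted doubling of variables goes back to
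Soner \cite{Soner}. We use the quartic form, with a shift that changes sign
along the boundary, as in Barles, Rouy and Souganidis \cite{BRS} and
\cite[Section 2]{Sato}; in the latter, one of the two functions is assumed
continuous near the boundary. Treating closed sets as subsolutions is standard
\cite{BSS,Giga}. The exponential weight in Lemma \ref{lem:gap} is modelled on
Korevaar's gradient estimate \cite{Kor}. Barles and Da Lio \cite{BDL} used a
property of strong maximum principle type to obtain strong comparison for
quasilinear parabolic equations in special domains. The passage from games to
equations follows \cite{BS,KS,Sato}. For the related flows with obstacles, see
\cite{ACN,Mercier} and, for their games, \cite{GMRR,Misu}.

\medskip\noindent
\textbf{Organization.}
Section \ref{sec:prelim} contains definitions and two standard tools. Section
\ref{sec:comp} proves comparison for \eqref{DP}. Section \ref{sec:game} defines
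the games and proves their convergence. Section \ref{sec:final} completes the
proof of Theorem \ref{thm:main} and gives an application and the examples.

\section{Preliminaries}\label{sec:prelim}

Hypotheses (H1)--(H4) are in force except in the examples. By (H4),
$\partial\Omega=\partial D_0$ and $\overline\Omega=\R^n\setminus D_0$. The
semicontinuous envelopes of $F$ agree with $F$ for $p\neq0$, and
\[
  F_*(x,0,X)=-\max_{|\nu|=1}\tr(a(x,\nu)X),\qquad
  F^*(x,0,X)=-\min_{|\nu|=1}\tr(a(x,\nu)X).
\]
The operator $F$ and its envelopes are geometric:
\begin{equation}\label{geom}
  F(x,\lambda p,\lambda X+\mu\,p\otimes p)=\lambda F(x,p,X)
  \qquad(\lambda>0,\ \mu\in\R).
\end{equation}
The reflected operator $\check F(x,p,X):=-F(x,-p,-X)$ has coefficients
$\sigma(x,-p)$ and $-c(x,-p)$, so it also satisfies (H1)--(H3). By (H3) and
compactness, for $x$ in a given bounded set there is $\lambda_0>0$ such that
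\begin{equation}\label{ell}
  \langle a(x,\nu)h,h\rangle\ge\lambda_0\,|h-\langle h,\nu\rangle\nu|^2
  \qquad(|\nu|=1,\ h\in\R^n).
\end{equation}

Let $\cN$ be relatively open in $\overline\Omega$. A real-valued
$w\in\USC(\cN)$ is a \emph{subsolution of \eqref{DP} on $\cN$} if, whenever
$\phi$ is smooth and $w-\phi$ has a local maximum relative to $\cN$ at $x$,
\[
  w(x)+F_*(x,D\phi(x),D^2\phi(x))\le1,\qquad\text{or else}\qquad
  x\in\partial\Omega\ \text{ and }\ w(x)\le g(x).
\]
Supersolutions are defined with lower semicontinuity, minima, $F^*$ and the
reverse inequalities. We omit $\cN$ when $\cN=\overline\Omega$. The same
conventions apply to
\begin{equation}\label{AT}
  F(x,DW,D^2W)=1\quad\text{in }\Omega,\qquad W=G\quad\text{on }\partial\Omega.
\end{equation}

\begin{dfn}
Let $D\supset\overline D_0$ be open.
\begin{enumerate}[$(1)$]
\item A pair $(D,W)$ is a \emph{viscosity subsolution} (resp.\
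  \emph{supersolution}) of \eqref{FBP} if $W$ is a subsolution (resp.\
  supersolution) of \eqref{AT} on $D\setminus D_0$, $W<t$ in
  $D\setminus\overline D_0$, and $W(x)\to t$ as $x\to x_0$ for each
  $x_0\in\partial D$.
\item A pair $(D,W)$ with $W\in C(D\setminus\overline D_0)$ is a
  \emph{solution} if one extension of $W$ to $\partial D_0$ makes it a
  subsolution and one makes it a supersolution.
\end{enumerate}
\end{dfn}

\begin{rem}
Part (1) is the definition in \cite{Sato}. In part (2) the two extensions may
differ, whereas in \cite{Sato} they coincide. So our uniqueness statement
covers solutions in that sense, while our existence statement does not assert
continuity up to $\partial D_0$.
\end{rem}

We use the Kruzhkov transformation $\psi(r):=1-e^{-r}$, with
$\psi(+\infty):=1$. Composing test functions with $\psi$ or $\psi^{-1}$ and
using \eqref{geom}, one sees that a real-valued $W$ is a subsolution (resp.\
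supersolution) of \eqref{AT} on $\cN$ if and only if $\psi(W)$ is one of
\eqref{DP} on $\cN$, with $g=\psi(G)$.

The Lipschitz condition enters through the next lemma.

\begin{lem}\label{lem:field}
There are $\rho,r_0\in(0,1)$ and $\bn\in C_c^\infty(\R^n;\R^n)$, with
$|\bn|\le1$ in $\R^n$ and $|\bn|=1$ on $\partial\Omega$, such that for every
$x_0\in\partial\Omega$,
\begin{equation}\label{cone}
  y+\eta\zeta\in\Omega\quad\text{if}\quad
  y\in\overline\Omega\cap B(x_0,r_0),\quad 0<\eta<r_0,\quad
  |\zeta-\bn(x_0)|\le\rho .
\end{equation}
\end{lem}

\begin{proof}
By (H4) there are finitely many open balls $B_j$ covering $\partial\Omega$,
unit vectors $e_j$, and $\rho,r_1\in(0,1)$ such that $y+\eta\zeta\in\Omega$
whenever $y\in\overline\Omega$, $\dist(y,B_j)<r_1$, $0<\eta<r_1$ and
$|\zeta-e_j|\le\rho$. Take a smooth partition of unity $\{\theta_j\}$ on
$\partial\Omega$ subordinate to this cover, and put $\bn_0:=\sum\theta_je_j$.
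For $|\omega|\le\rho$, the displacement $\eta(\bn_0(x_0)+\omega)$ is the sum of
the displacements $\eta\theta_j(x_0)(e_j+\omega)$. Performing them one at a time
gives \eqref{cone} for $\bn_0$, with $r_0=r_1/3$. The choice $y=x_0$ shows that
$\rho<|\bn_0|\le1$ on $\partial\Omega$. Now let $\bn$ be $\bn_0/|\bn_0|$ times
a cutoff function, and take $r_0=\rho r_1/3$.
\end{proof}

We also need the parabolic theorem on sums, in the following form.

\begin{prop}[{\cite[Theorem 8.3]{CIL}}]\label{prop:sums}
Let $F_1,F_2$ satisfy {\rm(H1)} and {\rm(H2)}. Let $u_1,u_2$ be upper
semicontinuous viscosity subsolutions of
$\partial_su_i+F_i(\cdot,Du_i,D^2u_i)=0$ near $(\hat x,\hat s)$ and
$(\hat y,\hat s)$, respectively. Suppose that $\Phi$ is smooth and that
$u_1(x,s)+u_2(y,s)-\Phi(x,y,s)$ has a local maximum at
$(\hat x,\hat y,\hat s)$. Let $H$ be the Hessian of $\Phi$ in $(x,y)$ at this
point. Then for each $\alpha>0$ there are symmetric matrices $X,Y$ such that,
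at this point,
\[
  \partial_s\Phi+(F_1)_*(\hat x,D_x\Phi,X)+(F_2)_*(\hat y,D_y\Phi,Y)\le0,
  \qquad
  \begin{pmatrix}X&O\\O&Y\end{pmatrix}\le H+\alpha H^2 .
\]
\end{prop}

\section{Comparison for the Dirichlet problem}\label{sec:comp}

Both main theorems follow from a comparison result with a finite time horizon.

\begin{prop}\label{prop:core}
Let $g\in C(\partial\Omega)$, $T\in\R$, $w\in\USC(\overline\Omega)$ and
$v\in\LSC(\overline\Omega)$. Assume the following.
\begin{itemize}
\item[(a)] $w$ is a subsolution of \eqref{DP} on a relatively open set
  $\cN\supset\partial\Omega$. At each point of $\Omega\setminus\cN$, the
  function $w$ is continuous and $w\ge\psi(T)$.
\item[(b)] $v$ is bounded below and is a supersolution of \eqref{DP} on a
  relatively open set containing $\{v<\psi(T)\}$.
\end{itemize}
Then $\min\{w,\psi(T)\}\le v$ in $\Omega$.
\end{prop}

We fix such $g,T,w,v$ until this proposition is proved. Points of space-time are
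written $P=(x,s)$, and $D$ denotes differentiation in space.

\subsection{Level sets as subsolutions}
Put
\[
  A_s:=\{x\in\overline\Omega\mid v(x)\le\psi(s)\},\qquad
  K_s:=\{x\in\overline\Omega\mid w(x)\ge\psi(s)\}.
\]
The sets $A_s$ increase with $s$ and the sets $K_s$ decrease. Their tracks
$\cA:=\{(x,s)\mid x\in A_s\}$ and $\cK:=\{(x,s)\mid x\in K_s\}$ are closed in
$\R^{n+1}$. With $G_T:=\psi^{-1}(\min\{g,\psi(T)\})\in C(\partial\Omega)$,
define open subsets of $\R^{n+1}$ by
\begin{align*}
  O_A&:=\{s<T\}\setminus\{(x,s)\mid x\in\partial\Omega,\ s\ge G_T(x)\},\\
  O_K&:=\{s<T\}\setminus\{(x,s)\mid x\in\partial\Omega,\ s\le G_T(x)\}.
\end{align*}

\begin{lem}\label{lem:sets}
Let $\phi$ be a smooth function of $(x,s)$.
\begin{enumerate}[$(1)$]
\item If $\phi|_{\cK}$ has a local minimum at a point of $\cK\cap O_K$, then
  $\partial_s\phi+F_*(x,D\phi,D^2\phi)\le0$ there.
\item If $\phi|_{\cA}$ has a local minimum at a point of $\cA\cap O_A$, then
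  $\partial_s\phi+\check F_*(x,D\phi,D^2\phi)\le0$ there.
\item There is $s_*\in\R$ such that $A_s=\emptyset$ for $s\le s_*$. The set
  $A_s$ is compact for every $s<T$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $P_0=(x_0,s_0)$ be the point. We may assume that the minimum is strict
and that $\phi(P_0)=0$. If $x_0\notin\cN$, then $P_0$ is interior to $\cK$ by
(a). Hence $\partial_s\phi=0$, $D\phi=0$ and $D^2\phi\ge O$, and the claim
follows.

Let $x_0\in\cN$. On $\overline\Omega\times\R$ put $f(x,s):=1-e^s(1-w(x))$, so
that $\cK=\{f\ge0\}$, and let $\theta_k(r):=-e^{-kr}/k$. Let $P_k=(x_k,s_k)$
maximize $\theta_k(f)-\phi$ over a small compact neighborhood of $P_0$ in
$\overline\Omega\times\R$. The maximum is at least $-1/k$. Hence
$\phi(P_k)\le1/k$ and $\liminf f(P_k)\ge0$, and strictness gives $P_k\to P_0$.
Thus $\liminf w(x_k)\ge\psi(s_0)$, and $\psi(s_0)>g(x_0)$ if
$x_0\in\partial\Omega$. For large $k$, therefore, $w$ satisfies the
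differential inequality at $x_k$.

For a suitable constant $c_k$, the smooth function
$h:=\theta_k^{-1}(\phi+c_k)$ touches $f$ from above at $P_k$. Then
$\partial_sh(P_k)=e^{s_k}(w(x_k)-1)$, and $w-e^{-s_k}h(\cdot,s_k)$ has a local
maximum at $x_k$. It follows that $\partial_sh+F_*(x_k,Dh,D^2h)\le0$ at $P_k$.
By \eqref{geom} the same inequality holds for $\phi$. Let $k\to\infty$.

(2) Here $v(x_0)\le\psi(s_0)<\psi(T)$, so $v$ is a supersolution near $x_0$.
Repeat the argument with $f:=e^s(1-v(x))-1$, using $\psi(s_0)<g(x_0)$ if
$x_0\in\partial\Omega$.

(3) Choose $s_*$ with $\psi(s_*)<\inf v$, and choose $L$ larger than the
supremum of $|\check F|$ over $0<|p|\le1$, $\|X\|\le1$. Let $x_1\in A_{s_1}$
with $s_1<T$. The function
\[
  \sqrt{1+|x-x_1|^2}+L(s-s_*)+\frac1{T-s}
\]
attains its minimum on $\cA\cap\{s<T\}$. By (2), a minimum point is not in
$O_A$, so it lies in $\partial\Omega\times\R$. Comparison with the value at
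$(x_1,s_1)$ gives $\dist(x_1,\partial\Omega)\le1+L(s_1-s_*)+1/(T-s_1)$.
\end{proof}

By (1) and (2), the indicator functions $\chi_{\cK}$ and $\chi_{\cA}$ are
viscosity subsolutions of $\partial_su+F=0$ in $O_K$ and of
$\partial_su+\check F=0$ in $O_A$, respectively.

\subsection{Contact cones}
For $\delta>0$ define the \emph{contact set}
\[
  \cC_\delta:=\{(x,s)\mid s<T-\delta,\ x\in A_s\cap K_{s+\delta}\}.
\]
We call $(x,s)\in\cC_\delta$ \emph{free} if $(x,s)\in O_A$ and
$(x,s+\delta)\in O_K$. This means that either $x\in\Omega$, or
$x\in\partial\Omega$ and $s<G_T(x)<s+\delta$. Our goal is to show that no
contact point is free.

For $P=(x,s)$ with $s<T-\delta$, let $Z_\delta(P)$ be the set of all
$\zeta\in\R^n$ for which there are sequences with
\begin{equation}\label{seq}
  (x_k,s_k)\to P,\quad x_k\in A_{s_k},\quad y_k\in K_{s_k+\delta},\quad
  0<\eta_k\to0,\quad \frac{x_k-y_k}{\eta_k}\to\zeta .
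\end{equation}
This set is empty if $P\notin\cC_\delta$. If $P\in\cC_\delta$, it contains $0$
and is invariant under multiplication by positive numbers. By a diagonal
argument, $P\mapsto Z_\delta(P)$ has a closed graph over $\{s<T-\delta\}$. Since
$K_s$ decreases, $Z_\gamma(P)\subset Z_\delta(P)$ for $\gamma\ge\delta$.

Let $\xi:\R^{n+1}\to\R^n$ be smooth, with $|\xi|\le1$ and with bounded first
and second derivatives. Put
\[
  d(P):=\dist\big(\xi(P),Z_\delta(P)\big).
\]
Then $d$ is lower semicontinuous, $d\le1$ on $\cC_\delta$, and $d=+\infty$
elsewhere. We call $P\in\cC_\delta$ \emph{admissible} if all sequences
\eqref{seq} with $|\zeta-\xi(P)|=d(P)$ satisfy $(x_k,s_k)\in O_A$ and
$(y_k,s_k+\delta)\in O_K$ for large $k$. A free point is admissible for every
$\xi$.

\begin{prop}\label{prop:key}
There is $C_0>0$, depending only on $n,m$, the constants in {\rm(H2)} and the
bounds for the derivatives of $\xi$, with the following property. Let
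$Q\subset\{s<T-\delta\}$ be a compact set that meets $\cC_\delta$, and let
$\varphi$ be smooth near $Q\cap\cC_\delta$. Suppose that every minimum point of
$d^4-\varphi$ on $Q\cap\cC_\delta$ is admissible and interior to $Q$.
\begin{enumerate}[$(1)$]
\item If $d>0$ on $Q$, then at some minimum point $(x,s)$ there is a unit
  vector $\nu$ such that
  \begin{equation}\label{key}
    \langle\nu,\xi\rangle=d,\qquad
    \tr\big(a(x,\nu)D^2\varphi\big)-\partial_s\varphi
    \le C_0\left(1+\frac{|D\varphi|^2}{d^4}\right).
  \end{equation}
\item If $\varphi$ depends only on $s$, then $-\partial_s\varphi\le C_0$ at
  some minimum point.
\end{enumerate}
\end{prop}

\begin{proof}
We may assume that $\varphi$ is smooth on $\R^{n+1}$.

\smallskip\noindent
\textbf{Step 1. Approximation.}
Take a minimum point $P'$, a point of $Z_\delta(P')$ nearest to $\xi(P')$, and
sequences \eqref{seq} that realize it. With these $\eta_k$, let
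$(x_k,y_k,s_k)$ now denote a minimizer of
\[
  \Phi_k(x,y,s):=|z|^4-\varphi(x,s),\qquad z:=\frac{x-y}{\eta_k}-\xi(x,s),
\]
subject to $(x,s)\in Q\cap\cA$ and $y\in K_{s+\delta}$. The realizing sequences
are competitors for large $k$, so
$\limsup_k\min\Phi_k\le(d^4-\varphi)(P')$. In particular the values $z_k$ of
$z$ at the minimizers are bounded. Along a subsequence, $(x_k,s_k)\to P\in Q$
and $(x_k-y_k)/\eta_k\to\zeta\in Z_\delta(P)$. Then
\[
  (d^4-\varphi)(P)\le|\zeta-\xi(P)|^4-\varphi(P)\le(d^4-\varphi)(P').
\]
So $P$ is a minimum point, $\zeta$ is a point of $Z_\delta(P)$ nearest to
$\xi(P)$, and $|z_k|\to d(P)\le1$.

Since $P$ is interior to $Q$, for large $k$ the function
$\chi_{\cA}(x,s)+\chi_{\cK}(y,s+\delta)-\Phi_k$ has an unconstrained local
maximum at $(x_k,y_k,s_k)$. Since $P$ is admissible, Proposition
\ref{prop:sums} applies there with $F_1=\check F$ and $F_2=F$.

\smallskip\noindent
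\textbf{Step 2. The estimate for fixed $k$.}
We take $k$ large and drop it from the notation. Then $|z|\le2$ and
$|x-y|\le3\eta$.

The case $z=0$ can occur only in (2). In that case the first and second
derivatives of $\Phi$ in $(x,y)$ vanish. Hence $X,Y\le O$, and
$-\partial_s\varphi=\partial_s\Phi\le0$.

Suppose that $z\ne0$, and put
\[
  q:=D_y\Phi=-\frac{4|z|^2z}{\eta},\quad
  p:=-D_x\Phi=q+4|z|^2\,{}^t\!(D\xi)z+D\varphi,\quad
  \beta:=1+\frac{|D\varphi|}{|z|^3}.
\]
In both (1) and (2), $\beta$ stays bounded as $k\to\infty$. We have
$|p-q|\le C\beta|z|^3\le C\eta\beta|q|$. Thus $p\ne0$ and
$\big|p/|p|-q/|q|\big|\le C\eta\beta$. By (H1) and (H2),
\begin{equation}\label{coef}
  \|\sigma(x,p)-\sigma(y,q)\|\le C\eta\beta,\qquad
  |c(x,p)-c(y,q)|\le C\beta|z|^3 .
\end{equation}
Proposition \ref{prop:sums} gives
\[
  \partial_s\Phi\le\tr(a(x,p)X)+\tr(a(y,q)Y)+c(x,p)-c(y,q).
\]
Let $h_i$ and $h_i'$ be the $i$-th columns of $\sigma(x,p)$ and $\sigma(y,q)$.
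Apply the matrix inequality to the vectors $(h_i,h_i')$, sum over $i$, and let
$\alpha\to0$. This yields
\begin{equation}\label{sum}
  \partial_s\Phi\le\sum_{i=1}^m\big\langle H(h_i,h_i'),(h_i,h_i')\big\rangle
  +C\beta|z|^3 .
\end{equation}
The derivative of $z$ in the direction $(h_i,h_i')$ is
$(h_i-h_i')/\eta-(D\xi)h_i$, which has length at most $C\beta$ by
\eqref{coef}. The second derivative of $z$ in this direction is bounded by $C$.
Hence the sum in \eqref{sum} is at most
$C\beta^2|z|^2+C|z|^3-\tr(a(x,p)D^2\varphi)$. Also
$\partial_s\Phi\ge-C|z|^3-\partial_s\varphi$. We conclude that
\begin{equation}\label{keyk}
  \tr(a(x,p)D^2\varphi)-\partial_s\varphi\le C\beta^2|z|^2
  \le C_0\left(1+\frac{|D\varphi|^2}{|z|^4}\right).
\end{equation}

\smallskip\noindent
\textbf{Step 3. The limit.}
Letting $k\to\infty$ proves (2). In case (1), $p/|p|$ converges to
$\nu:=(\xi(P)-\zeta)/d(P)$, and \eqref{keyk} gives the inequality in
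\eqref{key}. Because $Z_\delta(P)$ is a cone, the function
$\lambda\mapsto|\lambda\zeta-\xi(P)|^2$ on $(0,\infty)$ is minimal at
$\lambda=1$. Thus $\langle\nu,\zeta\rangle=0$, which means that
$\langle\nu,\xi(P)\rangle=d(P)$.
\end{proof}

\subsection{A strong maximum principle}
The next lemma says that free contact is impossible unless the two sets have
overlapped in every direction.

\begin{lem}\label{lem:smp}
Let $(x_0,s_1)\in\cC_\delta$ be free, and let
$s_0:=\min\{s\mid x_0\in A_s\}\le s_1$. Then $Z_{\delta'}(x_0,s_0)=\R^n$ for
every $\delta'\in(0,\delta)$.
\end{lem}

\begin{proof}
Put $P_0:=(x_0,s_0)$ and $\gamma:=\delta+s_1-s_0$. Since
$s_0+\gamma=s_1+\delta$, the point $P_0$ is a free point of $\cC_\gamma$.
Suppose that a unit vector $e$ is not in $Z_{\delta'}(P_0)$. Then
$e\notin Z_\gamma(P_0)$. We use Proposition \ref{prop:key} with $\gamma$ in
place of $\delta$ and with $\xi\equiv e$, so that $d=\dist(e,Z_\gamma)$.

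Let $Q:=\overline{B(x_0,r)}\times[s_0-r,s_0+r]$. For small
$r\in(0,\delta-\delta')$ we have $Q\subset\{s<T-\gamma\}$, and:
\begin{itemize}
\item[(i)] all points of $Q\cap\cC_\gamma$ are free, and $d\ge d_0$ on $Q$ for
  some $d_0>0$;
\item[(ii)] the line $x_0+\R e$ meets
  $A_{s_0}\cap K_{s_0+\delta'}\cap\overline{B(x_0,r)}$ only at $x_0$.
\end{itemize}
Indeed, if (ii) failed for all $r$, there would be points $x_0\pm\eta_ke$ in
$A_{s_0}\cap K_{s_0+\delta'}$ with $0<\eta_k\to0$. Pairing them with $x_0$ in
the appropriate order would give $e\in Z_{\delta'}(P_0)$.

Let $x'$ be the projection of $x-x_0$ onto $e^\perp$. We claim that $P_0$ is the
only point $(x,s)\in Q\cap\cC_\gamma$ with $x'=0$ and $s\le s_0$. Such a point
has $s+\gamma>s_0+\delta'$, so $x\in A_{s_0}\cap K_{s_0+\delta'}$. Then $x=x_0$
by (ii), and $s=s_0$ by the definition of $s_0$. By the claim and compactness,
we can fix $\Lambda>0$ so large that
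\[
  \phi(x,s):=s-s_0+\Lambda|x'|^4
\]
is positive on the compact set $\partial Q\cap\cC_\gamma$. On the other hand,
$\phi_0:=\min_{Q\cap\cC_\gamma}\phi\le\phi(P_0)=0$.

Let $\lambda_0$ be as in \eqref{ell}, put $\mu:=\lambda_0d_0^6/(2C_0)$, and for
$\alpha>0$ let
\[
  \varphi:=-\mu\log\vartheta,\qquad \vartheta:=\alpha+\phi-\phi_0 .
\]
Compare a minimum point of $d^4-\varphi$ on $Q\cap\cC_\gamma$ with a point where
$\phi=\phi_0$. Since $0\le d\le1$, the minimum point satisfies
$\vartheta\le e^{1/\mu}\alpha$. For small $\alpha$ it is therefore interior to
$Q$, and it is admissible by (i). So \eqref{key} holds at some minimum point.
There $D\phi\perp e$ and $\langle\nu,e\rangle\ge d_0$, so that
$\langle\nu,D\phi\rangle^2\le(1-d_0^2)|D\phi|^2$. By \eqref{ell},
$\langle a(x,\nu)D\phi,D\phi\rangle\ge\lambda_0d_0^2|D\phi|^2$. Multiplying
\eqref{key} by $\vartheta/\mu$ and using the choice of $\mu$, we obtain
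\[
  1+\frac{\lambda_0d_0^2}{2}\,\frac{|D\phi|^2}{\vartheta}
  \le\tr\big(a(x,\nu)D^2\phi\big)+\frac{C_0\vartheta}{\mu}.
\]
Let $\alpha\to0$. The right-hand side is bounded and $\vartheta\to0$, so
$|D\phi|=4\Lambda|x'|^3\to0$ along these points. Then $D^2\phi\to O$ as well,
and the inequality gives $1\le0$.
\end{proof}

\subsection{Contact on the fixed boundary}
Fix $\delta_0>0$. Choose $\widetilde G\in C_c^\infty(\R^n)$ with
$|\widetilde G-G_T|\le\delta_0/4$ on $\partial\Omega$. Choose a smooth
$\theta:\R\to[-1,1]$ with $\theta=1$ on $[-\delta_0/4,\infty)$ and $\theta=-1$
on $(-\infty,-3\delta_0/4]$. With $\bn$ and $\rho$ from Lemma \ref{lem:field},
set
\[
  \xi(x,s):=\theta\big(s-\widetilde G(x)\big)\,\bn(x),\qquad
  d_\delta:=\dist(\xi,Z_\delta)\quad(\delta>\delta_0).
\]
The constant $C_0$ for this field does not depend on $\delta$.

\begin{lem}\label{lem:adm}
Let $\delta>\delta_0$ and $P=(x,s)\in\cC_\delta$. If $P$ is not free, then
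$x\in\partial\Omega$ and $\xi(P)=\pm\bn(x)$. If $d_\delta(P)<\rho$, then $P$ is
admissible.
\end{lem}

\begin{proof}
We may assume that $P$ is not free. Then $x\in\partial\Omega$, and either
$s\ge G_T(x)$ or $s+\delta\le G_T(x)$. In the first case $\xi(P)=\bn(x)$, and
in the second $\xi(P)=-\bn(x)$.

Consider sequences \eqref{seq} with $|\zeta-\xi(P)|<\rho$, and write
$\zeta_k:=(x_k-y_k)/\eta_k$. In the first case $(x,s+\delta)$ lies in the open
set $O_K$, and $x_k=y_k+\eta_k\zeta_k\in\Omega$ for large $k$ by \eqref{cone}.
In the second case $(x,s)$ lies in the open set $O_A$, and
$y_k=x_k-\eta_k\zeta_k\in\Omega$ for large $k$. In both cases
$(x_k,s_k)\in O_A$ and $(y_k,s_k+\delta)\in O_K$ for large $k$.
\end{proof}

We first show that $d_\delta$ cannot reach zero quickly. Put
$\tau:=(\rho/8)^4/(4C_0)$.

\begin{lem}\label{lem:time}
Let $\delta>\delta_0$ and $S\in\R$. If $d_\delta\ge\rho/8$ on
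$\cC_\delta\cap\{s<S\}$, then $d_\delta>0$ on $\cC_\delta\cap\{s<S+\tau\}$.
\end{lem}

\begin{proof}
Suppose that $d_\delta(x_1,s_1)=0$ with $S\le s_1<S+\tau$. Pick
$s_2\in(s_1,T-\delta)$. By Lemma \ref{lem:sets}(3), $A_{s_2}\subset B(0,R)$ for
some $R$. Let $Q:=\overline{B(0,R)}\times[S-\tau,s_2]$ and
$\varphi(s):=2C_0(s_1-s)$. The minimum of $d_\delta^4-\varphi$ on
$Q\cap\cC_\delta$ is at most $0$. So every minimum point $(x,s)$ satisfies
\[
  d_\delta(x,s)^4\le2C_0(s_1-s)<4C_0\tau=(\rho/8)^4 .
\]
It follows that $S\le s\le s_1$. Hence the point is interior to $Q$, and it is
admissible by Lemma \ref{lem:adm}. Proposition \ref{prop:key}(2) gives
$2C_0\le C_0$, which is false.
\end{proof}

Next we recover the lower bound $\rho/8$. If $d_\delta$ is small, then the
vector $\nu$ in \eqref{key} is almost orthogonal to $\bn$, so $a(x,\nu)$
diffuses across $\partial\Omega$. This is incompatible with a contact set that
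lies inside $\partial\Omega\times\R$.

\begin{lem}\label{lem:gap}
Let $\delta>\delta_0$ and $S\in\R$. Suppose that no point of
$\cC_\delta\cap\{s<S\}$ is free. Then $d_\delta$ takes no value in $(0,\rho/8)$
on this set.
\end{lem}

\begin{proof}
Suppose that $d_1:=d_\delta(P_0)\in(0,\rho/8)$, where $P_0=(x_0,s_0)$ and
$s_0<S$. Then $x_0\in\partial\Omega$. Put $e:=\bn(x_0)$, and let $x'$ denote
the projection of $x$ onto $e^\perp$. Let $Q\subset\{s<\min\{S,T-\delta\}\}$ be
a closed ball with center $P_0$ and radius $r<r_0/2$, so small that
$d_\delta\ge d_1/2$ and $|\bn(x)-e|\le\rho/8$ on $Q$.

By \eqref{cone}, any $x,y\in\partial\Omega\cap B(x_0,r_0/2)$ satisfy
$|\langle x-y,e\rangle|\le|x'-y'|/\rho$. So this part of $\partial\Omega$ lies
in the graph $\{\langle x,e\rangle=f(x')\}$ of a $1/\rho$-Lipschitz function
$f$ on $e^\perp$. Let $f_\ell$ be the standard mollification of $f$ at scale
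$\ell$, and put $h(x):=\langle x,e\rangle-f_\ell(x')$. Then
\[
  |h|\le\frac\ell\rho\ \text{ on }Q\cap\cC_\delta,\qquad
  \langle Dh,e\rangle=1,\qquad |Dh|\le\frac2\rho,\qquad
  \|D^2h\|\le\frac C\ell .
\]
For constants $N,\mu>0$ to be chosen independently of $\ell$, let
\[
  E(x):=\mu\exp\big(Nh(x)/\ell\big),\qquad
  \varphi(P):=E(x)-\frac{|P-P_0|^2}{r^2}.
\]
On $Q\cap\cC_\delta$ we have
$\mu\exp(-N/\rho)\le E\le\mu\exp(N/\rho)$. We require
\begin{equation}\label{small}
  d_1^4+\mu\exp(N/\rho)<(\rho/8)^4 .
\end{equation}
Comparison with $P_0$ then shows that every minimum point $P$ of
$d_\delta^4-\varphi$ on $Q\cap\cC_\delta$ satisfies
\[
  d_\delta(P)^4+\frac{|P-P_0|^2}{r^2}<(\rho/8)^4<1 .
\]
Such a point is interior to $Q$ and admissible. So \eqref{key} holds at one of
them.

At this point $\xi=\pm\bn(x)$ by Lemma \ref{lem:adm}. Hence
$|\langle\nu,\bn(x)\rangle|<\rho/8$ and $|\langle\nu,e\rangle|\le\rho/4$.
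Therefore
\[
  |Dh-\langle Dh,\nu\rangle\nu|
  \ge\langle Dh,e\rangle-\langle Dh,\nu\rangle\langle\nu,e\rangle\ge\frac12,
\]
and \eqref{ell} gives $\langle a(x,\nu)Dh,Dh\rangle\ge\lambda_0/4$. Since
\[
  DE=\frac{EN}{\ell}Dh,\qquad
  D^2E=\frac{EN^2}{\ell^2}Dh\otimes Dh+\frac{EN}{\ell}D^2h,
\]
inequality \eqref{key} implies
\[
  \frac E{\ell^2}\left(\frac{\lambda_0}4N^2-C_1N-C_2EN^2\right)\le C_3 .
\]
Here $C_1,C_2,C_3$ may depend on $r$ and $d_1$, but not on $N,\mu,\ell$. Choose
$N$ with $\lambda_0N^2/4-C_1N\ge2$. Then choose $\mu$ so small that
\eqref{small} holds and $C_2\mu\exp(N/\rho)N^2\le1$. We obtain
$\mu\exp(-N/\rho)\le C_3\ell^2$, which is false for small $\ell$.
\end{proof}

\subsection{Proof of the comparison principle}

\begin{proof}[Proof of Proposition $\ref{prop:core}$]
Fix $\delta_0>0$, and let $\xi$ and $\tau$ be as above. Consider the statement
\begin{itemize}
\item[$(\mathrm I_S)$] for every $\delta>\delta_0$, no point of
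$\cC_\delta\cap\{s<S\}$ is free, and $d_\delta\ge\rho/8$ on this set.
\end{itemize}
It holds for $S=s_*$, because the sets are then empty.

Assume $(\mathrm I_S)$. By Lemma \ref{lem:time}, $d_\delta>0$ on
$\cC_\delta\cap\{s<S+\tau\}$ for every $\delta>\delta_0$. Suppose that one of
these sets contains a free point $(x_0,s_1)$, and take
$\delta'\in(\delta_0,\delta)$. Lemma \ref{lem:smp} gives
$d_{\delta'}(x_0,s_0)=0$ for some $s_0\le s_1$, a contradiction. So these sets
contain no free point, and Lemma \ref{lem:gap} yields
$(\mathrm I_{S+\tau})$.

Since $\tau$ does not depend on $S$, the statement holds for all $S$. Since
$\delta_0$ is arbitrary, $\cC_\delta$ has no free point for any $\delta>0$.

Now suppose that $v(x)<\min\{w(x),\psi(T)\}$ at some $x\in\Omega$. Put
$s:=\psi^{-1}(v(x))$. For small $\delta>0$ we have $s+\delta<T$ and
$w(x)\ge\psi(s+\delta)$. Then $(x,s)$ is a free point of $\cC_\delta$, which is
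impossible.
\end{proof}

\begin{proof}[Proof of Theorem $\ref{thm:DP}$]
Apply Proposition \ref{prop:core} with $\cN=\overline\Omega$ and let
$T\to\infty$. This gives $\min\{w,1\}\le v$ in $\Omega$. The functions $2-v$
and $2-w$ are a subsolution and a supersolution of \eqref{DP} for the operator
$\check F$ and the data $2-g$. The same argument for them gives
$w\le\max\{v,1\}$ in $\Omega$. The first inequality yields $w\le v$ where
$v<1$, and the second yields it where $v\ge1$.
\end{proof}

\section{Game interpretation}\label{sec:game}

\subsection{The game setting}
Extend $G$ to a bounded continuous function on $\R^n$, and put $g:=\psi(G)$.
Suppose that the marker is at $x\in\Omega$. Player I picks unit vectors
$v^1,v^2\in\R^n$ and an orthonormal basis $w^1,\dots,w^m$ of $\R^m$. Player II
then picks $\mathbf b=(b^1,\dots,b^m)\in\{\pm1\}^m$ and $b^0\in\{0,1\}$. The
marker moves by
\[
  \Delta^\eps:=\sqrt2\,\eps\,\sigma(x,v^1)\omega+\eps^2c(x,v^1)v^2
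  -\eps^{3/2}b^0v^1,\qquad \omega:=\sum_{i=1}^mb^iw^i .
\]
If the marker first reaches $\overline D_0$ at a point $y$ after $N$ moves,
Player I pays $N\eps^2+G(y)$. If it never does, the payment is $+\infty$. We
allow either of two sets of rules.
\begin{itemize}
\item \emph{Game A.} Player II must take $b^0=0$. We use this game only when
  $a$ and $c$ are even in $p$ and $c\ge0$. For coefficients independent of $x$,
  it is the game of \cite{Sato}.
\item \emph{Game B.} Player I must take $v^2=-v^1$. This game needs no further
  hypothesis. The choice of $b^0$ lets Player II punish a wrong orientation of
  $v^1$.
\end{itemize}
As in \cite{Sato}, the value is defined as $U^\eps:=\psi^{-1}(u^\eps)$, where
$u^\eps$ is the bounded function that equals $g$ on $\overline D_0$ and
satisfies
\begin{equation}\label{DPP}
  u^\eps(x)=1-e^{-\eps^2}+e^{-\eps^2}\inf_{\mathrm I}\max_{\mathrm{II}}
  u^\eps(x+\Delta^\eps)\qquad(x\in\Omega).
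\end{equation}
The right-hand side is a contraction in the supremum norm, and it preserves the
bounds $\inf g\le u^\eps\le1$. So $u^\eps$ exists, is unique, and obeys these
bounds. Its half-relaxed limits are $\overline u:=\psi(\overline U)$ and
$\underline u:=\psi(\underline U)$.

\subsection{Convergence of the value functions}
The next two statements are proved in \cite[Section 3]{Sato} for the game
considered there. We give short proofs for both games. For smooth $\phi$ put
\[
  S^\eps\phi(y):=\eps^{-2}\Big(\inf_{\mathrm I}\max_{\mathrm{II}}
  \phi(y+\Delta^\eps)-\phi(y)\Big).
\]

\begin{lem}\label{lem:cons}
As $y\to x$ and $\eps\to0$,
\begin{align*}
  \limsup S^\eps\phi(y)&\le-F_*(x,D\phi(x),D^2\phi(x)),\\
  \liminf S^\eps\phi(y)&\ge-F^*(x,D\phi(x),D^2\phi(x)).
\end{align*}
\end{lem}

\begin{proof}
Write $p=D\phi(y)$, $X=D^2\phi(y)$ and $\sigma=\sigma(y,v^1)$. By Taylor's
formula, $\eps^{-2}(\phi(y+\Delta^\eps)-\phi(y))$ equals
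\begin{equation}\label{taylor}
  \frac{\sqrt2}{\eps}\langle p,\sigma\omega\rangle
  +\langle X\sigma\omega,\sigma\omega\rangle+c(y,v^1)\langle p,v^2\rangle
  -\frac{b^0}{\sqrt\eps}\langle p,v^1\rangle+O(\sqrt\eps),
\end{equation}
uniformly in the choices of the players.

Let Player I take $v^1=-v^2=p/|p|$ (any unit vector if $p=0$) and an eigenbasis
of ${}^t\!\sigma X\sigma$. Then \eqref{taylor} is at most
$-F_*(y,p,X)+O(\sqrt\eps)$. This proves the first inequality.

Now fix any choice of Player I. The second term of \eqref{taylor} is even in
$\mathbf b$, and its average over $\mathbf b$ is $\tr(a(y,v^1)X)$. The first
term is odd in $\mathbf b$, and the average of $|\langle p,\sigma\omega\rangle|$
is at least $\max_i|\langle{}^t\!\sigma p,w^i\rangle|\ge|{}^t\!\sigma p|/\sqrt m$.
So the maximum of \eqref{taylor} over $\mathbf b$ is at least
\begin{equation}\label{lower}
  \frac{\sqrt2\,|{}^t\!\sigma p|}{\eps\sqrt m}+\tr(a(y,v^1)X)
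  +c(y,v^1)\langle p,v^2\rangle-\frac{b^0}{\sqrt\eps}\langle p,v^1\rangle
  +O(\sqrt\eps).
\end{equation}
Take a sequence $(y,\eps)$ realizing the lower limit, and choices of Player I
that are optimal up to $\eps$. We may assume that $v^1\to\nu$. Put
$p_0:=D\phi(x)$ and $X_0:=D^2\phi(x)$.

If $p_0=0$, then \eqref{lower} with $b^0=0$ shows that the lower limit is at
least $\tr(a(x,\nu)X_0)\ge-F^*(x,0,X_0)$.

Let $p_0\ne0$. By the first inequality, \eqref{lower} is bounded above for each
permitted $b^0$. The choice $b^0=0$ gives ${}^t\!\sigma(x,\nu)p_0=0$, so
$\nu=\pm p_0/|p_0|$ by (H3). In Game B the choice $b^0=1$ excludes the minus
sign, and $v^2\to-\nu$. In Game A the sign is irrelevant, and
$c(y,v^1)\langle p,v^2\rangle\ge-c(y,v^1)|p|$. In both games, \eqref{lower}
with $b^0=0$ shows that the lower limit is at least $-F(x,p_0,X_0)$.
\end{proof}

\begin{prop}\label{prop:limits}
The function $\overline u$ is a subsolution of \eqref{DP}, and $\underline u$ is
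a supersolution.
\end{prop}

\begin{proof}
Let $\overline u-\phi$ have a strict local maximum, equal to $0$, at
$x\in\overline\Omega$. If $x\in\partial\Omega$, assume that
$\overline u(x)>g(x)$. By the definition of $\overline u$ and strictness, there
are $r>0$, $\eps_k\to0$ and $\Omega\ni y_k\to x$ such that
$u^{\eps_k}(y_k)\to\overline u(x)$ and
\[
  u^{\eps_k}-\phi\le(u^{\eps_k}-\phi)(y_k)+\eps_k^3
  \quad\text{in }\Omega\cap B(x,r).
\]
The right-hand side tends to $0$. At points of $\overline D_0$ near $x$, if
there are any, $u^{\eps_k}-\phi=g-\phi$ is below a negative constant. So for
large $k$ the inequality holds in a fixed neighborhood of $x$ in $\R^n$.
Inserting it into \eqref{DPP} gives
\[
  \frac{e^{\eps_k^2}-1}{\eps_k^2}\big(u^{\eps_k}(y_k)-1\big)
  \le S^{\eps_k}\phi(y_k)+\eps_k .
\]
By Lemma \ref{lem:cons}, $\overline u(x)+F_*(x,D\phi(x),D^2\phi(x))\le1$. The
proof for $\underline u$ is the same with the inequalities reversed.
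\end{proof}

Theorem \ref{thm:DP} now gives $\overline u\le\underline u$ in $\Omega$, and the
reverse inequality is trivial. Hence $u^\eps$ converges locally uniformly in
$\Omega$ to a continuous function, which we write as $\psi(U)$. This is the
first assertion of Theorem \ref{thm:main}. By Theorem \ref{thm:DP} again, $U$
depends neither on the extension of $G$ nor on the choice of the game.

\section{Comparison for the free boundary problem}\label{sec:final}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem $\ref{thm:main}\,(1)$]
Let $w:=\psi(W)$ on $D\setminus D_0$ and $w:=\psi(t)$ on $\R^n\setminus D$. By
the free boundary condition, $w$ is continuous at every point of
$\R^n\setminus D$. Proposition \ref{prop:core} applies with
$\cN=D\setminus D_0$, $v=\underline u$ and any real $T<t$. Let $T\to t$. Since
$w\le\psi(t)$ in $\Omega$, we get $w\le\psi(U)$ in $\Omega$. This says that
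$W\le U$ in $D\setminus\overline D_0$ and that $U\ge t$ outside $D$.
\end{proof}

\begin{proof}[Proof of Theorem $\ref{thm:main}\,(2)$]
Let $v:=\psi(V)$ on $\widetilde D\setminus D_0$ and $v:=\psi(t)$ on
$\R^n\setminus\widetilde D$. Then $v$ is lower semicontinuous and bounded
below. Proposition \ref{prop:core} applies with $w=\overline u$ and any real
$T<t$. Letting $T\to t$ gives $\min\{U,t\}\le V<t$ in
$\widetilde D\setminus\overline D_0$. Hence $U\le V<t$ there.
\end{proof}

\begin{proof}[Proof of Theorem $\ref{thm:main}\,(3)$]
By (1) and (2), a solution that is bounded below equals $(D_t,U)$. If it exists,
then $U<t$ near $\partial D_0$. Also $U$ is bounded above near $\partial D_0$,
because it has a real-valued upper semicontinuous extension to this compact
set. So the condition is necessary.

Conversely, let $U<M$ near $\partial D_0$, with $M\le t$ finite. Then $D_t$ is
open, and $U=t$ on $\partial D_t\subset\Omega$ by continuity. Moreover
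$\underline U\ge\inf G$, and $\underline U\le M$ on $\partial D_0$. By
Proposition \ref{prop:limits}, $(D_t,\underline U)$ is a supersolution.

For the subsolution, let $W:=U$ in $D_t\cap\Omega$ and
$W:=\min\{\overline U,M\}$ on $\partial D_0$. Then $W=\min\{\overline U,M\}$
near $\partial D_0$, so $W$ is upper semicontinuous. By Proposition
\ref{prop:limits}, we only have to test points $x_0\in\partial D_0$ with
$W(x_0)=M>G(x_0)$. Let $W-\phi$ have a strict maximum $0$ at $x_0$ on
$\overline\Omega\cap\overline{B(x_0,r)}$, with $r$ small. We use Lemma
\ref{lem:sets}(1) with $w=\overline u$ and $T=M$, so that
$\cK=\{(x,s)\mid s\le\overline U(x)\}$. For small $\alpha>0$, let
$(x_\alpha,s_\alpha)$ minimize
\[
  \phi(x)-s+\frac{\alpha}{M-s}
  =(\phi-W)(x)+(W(x)-s)+\frac{\alpha}{M-s}
\]
over $\cK\cap\big(\overline{B(x_0,r)}\times[M-1,M)\big)$. The three terms on the
right are nonnegative, and their sum at $(x_0,M-\sqrt\alpha)$ is
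$2\sqrt\alpha$. Hence $(x_\alpha,s_\alpha)\to(x_0,M)$, and these points lie in
$O_K$ for small $\alpha$. The lemma gives
$F_*(x_\alpha,D\phi(x_\alpha),D^2\phi(x_\alpha))\le1$. Letting $\alpha\to0$
completes the proof.
\end{proof}

\subsection{Applications and examples}\label{sec:appl}
For $n=2$, $m=1$, $\sigma(p)={}^t(-p_2,p_1)/|p|$ and $c=G=0$, Game A is the
exit time game of \cite{KS}: one player picks a direction, the other picks its
sign, and the marker moves a distance $\sqrt2\,\eps$.

\begin{cor}\label{cor:KS}
Let $\Omega\subset\R^n$ be a bounded Lipschitz domain. Let
$W\in\USC(\overline\Omega)$ be a subsolution and $V\in\LSC(\overline\Omega)$ a
supersolution of \eqref{MCF}, with zero boundary data in the viscosity sense.
Then $W\le V$ in $\Omega$. Moreover, the scaled minimal exit times $U^\eps$
converge locally uniformly in $\Omega$ to a bounded continuous solution of
\eqref{MCF}.
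\end{cor}

\begin{proof}
Apply Theorem \ref{thm:main} with $D_0=\R^n\setminus\overline\Omega$,
$D=\widetilde D=\R^n$ and $t=+\infty$. If $\Omega\subset B(0,R)$, then
$(R^2-|x|^2)/(2n-2)$ is a supersolution, so $0\le U\le R^2/(2n-2)$.
\end{proof}

The following examples mark the limits of our results. We write $F_0$ for the
operator in \eqref{MCF}. We use twice the following observation. If the
restriction of $\phi$ to a line has a local minimum at $x$, then $D\phi(x)$ is
orthogonal to the line, and for $n=2$ we have
$(F_0)_*(D\phi(x),D^2\phi(x))\le0$.

\begin{ex}[(H4) cannot fail even at one point]
This example is in the spirit of those in \cite{Liu,LR}. Let $F=F_0$,
$\Omega=\{|x_1|<|x_2|<1\}\subset\R^2$ and $D_0=\R^2\setminus\overline\Omega$.
The boundary is Lipschitz except at the origin. The function
$V=|x_2|+\log\cos x_1$ solves \eqref{MCF} classically in $\Omega$. Let $G$ be
its boundary value. Put $W=1$ on the segment $\{0\}\times[-1,1]$ and $W=V$
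elsewhere in $\overline\Omega$. By the observation, and since $G(0,\pm1)=1$,
the function $W$ is a subsolution of \eqref{AT}. But $W>V$ at
$(0,1/2)\in\Omega$.
\end{ex}

\begin{ex}[(H2) and (H3) are needed]
Let $n=2$ and $0<\alpha<1$, and consider either
\[
  F(p,X)=F_0(p,X)+|p_1|^\alpha|p|^{1-\alpha}\qquad\text{or}\qquad
  F(p,X)=|p_1| .
\]
In the first case $c$ is only H\"older continuous on the sphere. In the second,
only (H3) fails. For $h\in(0,1)$ let
\[
  \Omega:=\big((-2,2)\times(0,1)\big)\cup\big((-1,1)\times(-h,0]\big),\qquad
  \Pi:=[-1,1]\times[-h,0].
\]
Fix $\beta$ with $(\beta-1)(1-\alpha)>1$. On $\Pi$ put $V:=x_1-r$, where
$r:=|x_2|^{1/\beta}$. In the interior of $\Pi$, the second operator gives
$F(DV,D^2V)=1$. The first gives
\[
  F(DV,D^2V)\ge-\frac{\beta-1}{r}+\beta^{\alpha-1}r^{-(\beta-1)(1-\alpha)}\ge1
\]
if $h$ is small.

Take a continuous $g:\partial\Omega\to[\psi(-2),1]$ with $g=\psi(-2)$ on
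$\Pi\cap\partial\Omega$ and $g(\pm2,0)=1$. Let $v=\psi(V)$ on $\Pi$ and $v=1$
elsewhere. No smooth function touches $v$ from below on $(-1,1)\times\{0\}$, so
$v$ is a supersolution of \eqref{DP}. Let $w=1$ on $[-2,2]\times\{0\}$ and
$w=\psi(-2)$ elsewhere. By the observation, $w$ is a subsolution. But
$w(0)=1>0=v(0)$, and $0\in\Omega$.
\end{ex}

\begin{ex}[The lower bound on $V$ is needed]
Let $F=F_0+|p|$, $D_0=B(0,1)$, $G=x_1$ and $t=2$. The pair $(\{x_1<2\},x_1)$ is
a classical solution of \eqref{FBP}. Its domain is not contained in $D_t$,
because $D_t$ is bounded by Lemma \ref{lem:sets}(3) applied to
$v=\underline u$.
\end{ex}

\begin{ex}[The inequality $W\le\underline U$ can fail on $\partial D_0$]
\label{ex:boundary}
Let $n=m=3$, $\sigma(p)=I-p\otimes p/|p|^2$ and $c=0$, and use Game A. Let
$\Omega$ be a smooth bounded domain that agrees near $0$ with $\{x_3>f\}$, where
\[
  f(x_1,x_2):=\operatorname{Re}(x_1+ix_2)^4-r^6,\qquad r^2:=x_1^2+x_2^2 .
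\]
For $h:=x_3-f$ we have $F_0(Dh,D^2h)=-36r^4+O(r^8)\le0$ near $0$. Suppose that
$\phi|_{\overline\Omega}$ has a local minimum at a boundary point near $0$.
Then $D\phi=\lambda Dh$ for some $\lambda\ge0$, and $D^2\phi\ge\lambda D^2h$ on
the tangent plane. Hence $(F_0)_*(D\phi,D^2\phi)\le0$. Let $G\le0$ be smooth
and supported near $0$, with $G(0)<0$. It follows that $W\equiv0$, with
$D=\R^3$, is a subsolution of \eqref{FBP} for every $t>0$.

Start the game at $(0,0,8\eps^4)\in\Omega$. Let Player I choose $v^1=w^3=e_3$,
$w^1=(e_1+e_2)/\sqrt2$ and $w^2=(e_1-e_2)/\sqrt2$. The move is then
$\pm2\eps e_1$ or $\pm2\eps e_2$. At each of the four possible positions,
$f=16\eps^4-64\eps^6>8\eps^4$ for small $\eps$, so the game ends at once.
Therefore $\underline U(0)\le G(0)<0=W(0)$.
\end{ex}

\end{document}
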